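\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Ovchinnikov--Sigal vortices]{Symmetry breaking in every degree $d\ge2$ for the Ginzburg--Landau equation with a degenerate potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study entire solutions of the planar Ginzburg--Landau equation with potential $|1-|u|^2|^p$. For every $p>2$ and every degree $d\ge2$, we construct a solution of finite potential energy whose modulus is not radial. It has the $(2d-1)$-fold symmetry proposed by Ovchinnikov and Sigal. Thus the symmetry conjecture of Bethuel--Brezis--H\'elein fails in all degrees $d\ge2$, including degree two, once the classical exponent $p=2$ is increased by any amount. The key fact is that the Ovchinnikov--Sigal correlation coefficient, which vanishes for $p=2$, is strictly negative for every balanced vortex configuration when $p>2$. For $p$ close to $2$ we also show that the solutions have an antivortex of degree $1-d$ at the center, and that the range of degrees and the order of symmetry are optimal.
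\end{abstract}

\maketitle

\section{Introduction}

The Ginzburg--Landau (GL) equation with a potential of order $p\ge2$ is
\begin{equation}\label{gl}
\Delta u+\bigl|1-|u|^2\bigr|^{p-2}(1-|u|^2)\,u=0,\qquad u:\R^2\to\C .
\end{equation}
The value $p=2$ gives the classical equation, and $p=3$ gives a cubic--quintic equation in the range $|u|\le1$. For earlier work on potentials that vanish to higher order on the unit circle, see \cite{HS,DHLP}. Throughout, $z=re^{i\theta}$, $t=\log r$, $\langle u,v\rangle=\re(u\bar v)$, and
\[
\sigma=1-|u|^2,\qquad W=\frac{\sigma_+^p}{2p},\qquad \cP(u;\Omega)=2\int_\Omega W,\qquad \kappa=\frac2{p-1}.
\]
We omit $\Omega$ when it is the whole domain of $u$.

An \emph{entire vortex} is a solution of \eqref{gl} with $|u|<1$ and $\cP(u)<\infty$. Its gradient is bounded, so $|u|\to1$ at infinity and $u$ has a degree there. It is \emph{standard} if, up to a translation and a constant phase, it equals $f(r)e^{id\theta}$ with $f>0$ on $(0,\infty)$.

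For $p=2$, Bethuel--Brezis--H\'elein (BBH) asked whether every entire vortex is standard; see \cite{BBH} and \cite[Open Problem 2.4]{Br}. Brezis--Merle--Rivi\`ere \cite{BMR} and Mironescu \cite{Mi} settled the degrees $|d|\le1$ affirmatively. Recently Chen--Liu--Wei--Yang \cite{CLWY} found a counterexample whose degree is $8$ or $9$, by detecting a change in the Morse index of the radial vortex along a family of cones. In degrees $2$ and $3$ the standard vortex is non-degenerate, by del Pino--Liu--Musso--Wei--Yang \cite{DLMWY}, and the question is open.

A different source of non-radial solutions, meant to work already in degree two, was proposed by Ovchinnikov--Sigal \cite{OS1,OS2}. Call distinct points $q_0,\dots,q_N\in\C$, $N\ge1$, with nonzero real charges $d_0,\dots,d_N$ \emph{balanced} if
\begin{equation}\label{bal}
\sum_{i\ne j}\frac{d_i}{q_j-q_i}=0,\qquad j=0,\dots,N.
\end{equation}
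The basic example has total charge $d$. It consists of $k=2d-1$ charges $+1$ at the vertices of a regular polygon and a charge $1-d$ at the center. The logarithmic interaction of a balanced configuration is invariant under dilation, so the size of the configuration is governed by the next term of the energy. For \eqref{gl}, this term is determined by the \emph{correlation coefficient}
\begin{equation}\label{corr}
A_\kappa=\int_{\C}\Bigl(|w|^{2+\kappa}-\sum_j|w_j|^{2+\kappa}\Bigr),\qquad w_j=\frac{d_j}{z-q_j},\quad w=\sum_jw_j .
\end{equation}
For $\kappa=2$ the integral is a principal value and, up to normalization, it is the coefficient of \cite{OS2}. The program of Ovchinnikov--Sigal required it to be nonzero. However, Esposito \cite{Es} showed that it vanishes for their examples, and Kurzke \cite{Ku} showed that it vanishes for all balanced configurations.

Chen--Gui--Liu--Yang--Yang \cite{CGLYY} discovered explicit solutions of Ovchinnikov--Sigal type, of degrees $2$ and $3$, for the integrable complex sine-Gordon II equation. Their work raises the question of whether such solutions are peculiar to integrable models. Our main result is that they exist for \eqref{gl}, in every degree $d\ge2$ and for every exponent above the classical one.

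\begin{theorem}\label{main}
Let $p>2$, let $d\ge2$ be an integer, and put $k=2d-1$. Then \eqref{gl} has a smooth entire vortex $U$ of degree $d$ such that $\int_{\R^2}(1-|U|^2)^p=p\pi d^2$,
\begin{equation}\label{sym}
U(e^{2\pi i/k}z)=e^{2\pi id/k}U(z),\qquad U(\bar z)=\overline{U(z)},
\end{equation}
and $|U|$ is not radially symmetric about any point.
\end{theorem}

Complex conjugation gives the degrees $d\le-2$. To our knowledge, these are the first non-standard vortices of degree two for a GL equation whose potential is convex in $|u|^2$. The reason for the threshold $p=2$ is the following counterpart of the Esposito--Kurzke theorem.

\begin{theorem}\label{sign}
If $0<\kappa<2$, then $A_\kappa<0$ for every balanced configuration.
\end{theorem}

Near the classical exponent we can say more about the solutions.

\begin{theorem}\label{near}
Let $d\ge2$ and $k=2d-1$.

\smallskip\noindent{\rm(i)} There is $p_d>2$ such that the following hold for $2<p<p_d$.
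\begin{itemize}
\item Every entire vortex of degree $\pm1$ is standard.
\item Every entire vortex of degree $d$ with $u(e^{2\pi i/k'}z)=e^{2\pi id/k'}u(z)$ for some integer $k'\ge2d$ is standard.
\item Every non-standard entire vortex $U$ of degree $d$ satisfying \eqref{sym} has $U=c\bar z^{\,d-1}+O(|z|^d)$ at the origin, with $c\ne0$. It also vanishes at the vertices of a regular $k$-gon.
\end{itemize}

\noindent{\rm(ii)} Let $U_n$ be non-standard entire vortices of degree $d$ satisfying \eqref{sym}, with exponents $p_n\downarrow2$. Along a subsequence, one of the following holds.
\begin{itemize}
\item $U_n$ converges locally to a non-standard entire vortex of degree $d$ of the classical equation.
\item The zeros of $U_n$ are exactly the origin and the vertices of a regular $k$-gon whose radius tends to infinity. Near them, $U_n$ converges to standard vortices of degrees $1-d$ and $1$, respectively.
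\end{itemize}
\end{theorem}

\begin{remark}
We do not decide the BBH question for $p=2$ and $d=2$. Theorem \ref{main} shows that an affirmative answer would be destroyed by an arbitrarily small increase of the exponent, whereas Mironescu's theorem in degree one survives it. In any degree $d\ge2$ where the classical answer is affirmative, the second alternative in Theorem \ref{near}(ii) holds. This is exactly the picture of Ovchinnikov--Sigal.
\end{remark}

\begin{remark}
For $d=2$ the polygon is the equilateral triangular configuration of \cite{CGLYY}. The solutions in that paper bifurcate from the radial vortex along a kernel in the Fourier modes $\pm3$. For \eqref{gl} the radial vortex is strictly stable in these modes, so a global argument is needed.
\end{remark}

Let us outline the proof. We work on a large disc with the Neumann condition, in the symmetry class \eqref{sym}. The radial solution is a strict local minimizer in this class. On the other hand, the energy can be lowered by pushing $k$ vortices out through the boundary. Since
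\begin{equation}\label{arith}
(d-1)^2+k=d^2,
\end{equation}
the energy barrier stays bounded as the disc grows. The resulting mountain pass solution either converges to an entire vortex of degree $d$ or splits into the polygonal configuration. In the second case both the boundary and the correlation term push the polygon outward, which is impossible for a stationary solution. An expansion of the potential energy is also used in \cite{CLWY} to exclude splitting, in a different setting.

Section \ref{s2} proves Theorem \ref{sign}. Section \ref{s3} contains the uniform estimates, and Section \ref{s4} derives the correlation term. Section \ref{s5} treats the stability of the radial vortex. Theorems \ref{main} and \ref{near} are proved in Sections \ref{s6} and \ref{s7}.

\section{The sign of the correlation coefficient}\label{s2}

We regard the numbers $d_j^2$ as the masses of a gravitational lens. We then use the classical fact that every source has an image at a minimum of the arrival time \cite{Sc}, together with the area formula, as in the Alexandrov--Bakelman--Pucci method.

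\begin{proof}[Proof of Theorem \ref{sign}]
Condition \eqref{bal} says that $w=w_j+O(|z-q_j|)$ near $q_j$. Hence $w^2-\sum_jw_j^2$ is entire and tends to zero at infinity, so
\begin{equation}\label{wsq}
w^2=\sum_j\frac{d_j^2}{(z-q_j)^2},\qquad M:=\sum_jd_j^2=\Bigl(\sum_jd_j\Bigr)^2 .
\end{equation}

\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{lens}
\int_\C\min\{|w|^4,\lambda^2\}\le2\pi M\lambda\qquad\text{for all }\lambda>0 .
\end{equation}
Put $V=\sum_jd_j^2\log|z-q_j|$ and $\Gamma(z)=z-\lambda^{-1}\nabla V(z)$. By \eqref{wsq}, the Jacobian of $\Gamma$ is $J=1-\lambda^{-2}|w|^4$. For each $y\in\C$, the function
\[
T_y(z)=\tfrac12|z-y|^2-\lambda^{-1}V(z)
\]
tends to $+\infty$ at infinity and at the points $q_j$. At a global minimum point we have $\Gamma(z)=y$ and $J=\det D^2T_y\ge0$. So if $\mathcal M$ denotes the set of all global minimum points of all the $T_y$, then $\mathcal M\subset\{J\ge0\}$ and $\Gamma(\mathcal M)=\C$.

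For large $L$ and $|z|\ge L$ we have $|\Gamma(z)|\ge L-M/(\lambda L)-O(L^{-2})$. Thus $\Gamma(\mathcal M\cap B_L)$ contains the disc of this radius, and the area formula gives
\[
\int_{B_L}J_+\ \ge\ \pi L^2-\frac{2\pi M}{\lambda}-o(1)+\int_{B_L\setminus\mathcal M}J_+ .
\]
Since $J_+=1-\lambda^{-2}\min\{|w|^4,\lambda^2\}$, this proves \eqref{lens}. The inequality is strict if $J>0$ on a nonempty open set disjoint from $\mathcal M$.

\smallskip\noindent\textbf{Step 2.} We show that \eqref{lens} is strict for all small $\lambda$. The numerator of $w$ has degree $N\ge1$, because $\sum d_j\ne0$. So $w$ has a zero $z_0$, and $J(z_0)=1$. Since $V$ is harmonic and not affine near $z_0$, there is $z_1$ with
\[
c:=V(z_1)-V(z_0)-\nabla V(z_0)\cdot(z_1-z_0)>0 .
\]
For $y=\Gamma(z_0)$ and small $\lambda$,
\[
T_y(z_1)-T_y(z_0)=\tfrac12|z_1-z_0|^2-c/\lambda<0 .
\]
By continuity, no point $z$ near $z_0$ minimizes $T_{\Gamma(z)}$. Hence a neighborhood of $z_0$ is disjoint from $\mathcal M$.

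\smallskip\noindent\textbf{Step 3.} Let $\gamma=1+\kappa/2\in(1,2)$ and $c_\gamma=\gamma(2-\gamma)/2$. For $x\ge0$,
\[
x^{2+\kappa}=c_\gamma\int_0^\infty\min\{x^4,\lambda^2\}\,\lambda^{\gamma-3}\,d\lambda .
\]
Also $\int_\C\min\{|w_j|^4,\lambda^2\}=2\pi d_j^2\lambda$. Therefore
\[
A_\kappa=c_\gamma\int_0^\infty\Bigl(\int_\C\min\{|w|^4,\lambda^2\}-2\pi M\lambda\Bigr)\lambda^{\gamma-3}\,d\lambda<0 .
\]
It remains to justify Fubini's theorem. The sign of $\min\{|w|^4,\lambda^2\}-\min\{|w_j|^4,\lambda^2\}$ does not depend on $\lambda$. So its absolute value integrates in $\lambda$ to a constant times $\bigl||w|^{2+\kappa}-|w_j|^{2+\kappa}\bigr|$. This is $O(|z-q_j|^{-\kappa})$ near $q_j$, hence integrable there. All other terms are separately integrable.
\end{proof}

\section{Vortex solutions on large discs}\label{s3}

Let $1\le R\le\infty$. A \emph{vortex solution on $B_R$} is a solution of $\Delta u+\sigma^{p-1}u=0$ with $|u|<1$, $u(0)=0$ and $\cP(u)<\infty$, such that $\partial_\nu u=0$ on $\partial B_R$ if $R<\infty$. Its current $\im(\bar u\nabla u)$ is divergence free and tangent to the boundary. Where $u=fe^{i\phi}\ne0$, we have
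\begin{equation}\label{polar}
\dv(f^2\nabla\phi)=0,\qquad \Delta f=f(|\nabla\phi|^2-\sigma^{p-1}).
\end{equation}
For a holomorphic vector field $X$ and a bounded Lipschitz subdomain $\Omega$, the Pohozaev identity is
\begin{equation}\label{stress}
\int_{\partial\Omega}\Bigl[\bigl(\tfrac12|\nabla u|^2+W\bigr)X\cdot\nu-\langle\partial_\nu u,\partial_Xu\rangle\Bigr]=\int_\Omega W\dv X .
\end{equation}
In particular, in polar coordinates about any center,
\begin{equation}\label{poh}
\cP(u;B_r)=\int_0^{2\pi}\Bigl(\tfrac12|u_\theta|^2-\tfrac12|u_t|^2+r^2W\Bigr)d\theta .
\end{equation}

If $R<\infty$, we extend $u$ to $B_{2R}$ by $u(z)=u(R^2/\bar z)$. The extension is a $C^2$ solution of
\[
\Delta u+K\sigma^{p-1}u=0,\qquad K=\min\{1,R^4|z|^{-4}\}\in[\tfrac1{16},1].
\]
The map that folds $B_{2R}$ onto $\overline{B_R}$ is $1$-Lipschitz, and inversion preserves the Dirichlet integral. Thus the local arguments below apply up to the boundary. If $R=\infty$, we put $K=1$.

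\begin{lemma}\label{decay}
Let $u$ be a vortex solution on $B_R$ with $2\le p\le\Lambda$ and $\cP(u)\le\Lambda$. Put $S=\{z\in\overline{B_R}:|u|\le\frac12\}$ and $\delta=1+\dist(\cdot,S)$. There is $C=C(\Lambda)$ such that $S$ is covered by at most $C$ discs of radius $2$, and
\[
|\nabla u|\le C\delta^{-1},\qquad \sigma\le C\delta^{-\kappa}\qquad\text{in }B_R .
\]
In particular $W\le C\delta^{-2-\kappa}$.
\end{lemma}

\begin{proof}
Elliptic estimates give $|\nabla u|\le C$. So the unit disc around each point of $S$ carries a fixed positive amount of potential energy. This gives the covering.

\smallskip\noindent\textbf{Step 1.} We first bound the phase in $L^2$, adapting \cite{BMR}. Put
\[
\omega=\max\{|u|^2,\tfrac14\},\qquad v=\omega^{-1/2}u,\qquad A=\im(\bar v\nabla v).
\]
Then $\omega A$ is the current, $A=\nabla\phi$ outside $S$, and $\curl A=2\det\nabla v$ is bounded and supported in $S$. Solve $\Delta G=\curl A$ with the Dirichlet Green function of $B_R$, or with the logarithmic kernel if $R=\infty$. The gradient of either kernel is at most $C/|z-y|$, so $|\nabla G|\le C/\delta$. Writing $A=\nabla^\perp G+\nabla\psi$, we get
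\[
\dv(\omega\nabla\psi)=\dv F,\qquad F=(1-\omega)\nabla^\perp G .
\]
Here $|F|\le C\sigma/\delta$. Since $\sigma$ is bounded in $L^{\Lambda+1}$ and $1/\delta$ is bounded in $L^s$ for each $s>2$, H\"older's inequality gives $\|F\|_2\le C$. If $R<\infty$, then $\omega A$ and $\nabla^\perp G$ are tangent to the boundary, and testing with $\psi$ gives $\|\nabla\psi\|_2\le4\|F\|_2$.

If $R=\infty$, write $\psi=\psi_0+\psi_1$, where $\|\nabla\psi_0\|_2\le4\|F\|_2$ and $\dv(\omega\nabla\psi_1)=0$. Testing $|\nabla u|^2=\sigma^{p-1}|u|^2-\frac12\Delta\sigma$ with a cutoff gives $\int_{B_r}|\nabla u|^2=O(r^{2/p})$. Hence $I(r)=\int_{B_r}\omega|\nabla\psi_1|^2$ is $O(r)$. Let $\bar\psi_1$ be the mean of $\psi_1$ on $\partial B_r$. For large $r$ we have $\frac34\le\omega\le1$ on this circle, and Wirtinger's inequality gives
\[
I(r)=\int_{\partial B_r}\omega(\psi_1-\bar\psi_1)\partial_r\psi_1\le\frac r2\int_{\partial B_r}|\nabla\psi_1|^2\le\frac{2r}3I'(r).
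\]
So $I$ grows at least like $r^{3/2}$ unless it vanishes. Thus $\psi_1$ is constant.

In both cases we conclude that
\begin{equation}\label{L2}
\int_{B_{\rho/2}(z)}|\nabla\phi|^2\le C\qquad\text{for }z\in\overline{B_R},\quad\rho=\dist(z,S).
\end{equation}

\noindent\textbf{Step 2.} Rescale lengths by a factor $\ell$ that is bounded below. Suppose that $f\ge\frac12$ and $|\nabla\phi|\le C$ on a fixed disc in the new variable. The function $y=\ell^\kappa(1-f)$ satisfies $0\le y\le\ell^\kappa$ and
\begin{equation}\label{yeq}
\ell^{-\kappa}\Delta y=f\Bigl(K\bigl((1+f)y\bigr)^{p-1}-|\nabla\phi|^2\Bigr)\ge\frac y{32}-C .
\end{equation}
On a square of half-side $s$, with coordinates $(x_1,x_2)$ measured from its center, compare $y$ with
\[
32C+\ell^\kappa\,\frac{\cosh\lambda x_1+\cosh\lambda x_2}{\cosh\lambda s},\qquad \lambda^2=\ell^\kappa/32 .
\]
This bounds $y$ on compact subsets of the disc, independently of $\ell$. By \eqref{yeq}, $\Delta f$ is then bounded. Hence $f$ is locally bounded in $C^{1,1/2}$, and by \eqref{polar} so is $\nabla\phi$.

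\smallskip\noindent\textbf{Step 3.} We claim that $|\nabla\phi|\le C/\dist(\cdot,S)$. Otherwise there are solutions $u_n$ and points $z_n$ with $\rho_n|\nabla\phi_n(z_n)|\to\infty$, where $\rho_n=\dist(z_n,S_n)$. Let $x_n$ maximize $(\rho_n/2-|z-z_n|)\,|\nabla\phi_n(z)|$ over $B_{\rho_n/2}(z_n)$. Rescale about $x_n$ by $\ell_n=|\nabla\phi_n(x_n)|^{-1}\ge c$. The rescaled phases satisfy $|\nabla\phi_n(0)|=1$, and $|\nabla\phi_n|\le2$ on discs exhausting the plane.

By Step 2, a subsequence converges to a nonconstant entire solution of $\dv(f^2\nabla\phi)=0$ with $\frac12\le f\le1$. By \eqref{L2}, $\nabla\phi\in L^2(\R^2)$. Such a solution is constant, a contradiction. The lemma now follows from Step 2 with $\ell=\dist(z,S)/4$.
\end{proof}

We call a sequence of vortex solutions $u_n$ on $B_{R_n}$, with exponents $p_n\ge2$, \emph{admissible} if $R_n\to\infty$, $p_n\to p<\infty$, and $\cP(u_n)$ is bounded. The value $R_n=\infty$ is allowed, and we pass to subsequences freely. By Lemma \ref{decay} there are $L\ge1$ and points $z_{0,n}=0,z_{1,n},\dots,z_{N,n}\in S_n$ such that
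\[
S_n\subset\bigcup_jB_L(z_{j,n}),\qquad |z_{i,n}-z_{j,n}|\to\infty\quad(i\ne j).
\]
We call these points the \emph{cores}.

\begin{lemma}\label{blow}
Let $(u_n)$ be admissible, $x_n\in\overline{B_{R_n}}$, $\ell_n\to\infty$ and $\ell_n\le R_n$. Write $u_n(x_n+\ell_nz)=f_ne^{i\phi_n}$ and $\sigma_n=1-f_n^2$. Suppose that the rescaled domains converge to $\Omega$, and let $Z$ be the set of finite limits of the rescaled cores. Along a subsequence, locally uniformly in $\overline\Omega\setminus Z$,
\begin{equation}\label{limits}
2i\partial_z\phi_n\to w,\qquad \ell_n^2\sigma_n^{p_n-1}\to|w|^2,\qquad \ell_n^{\kappa_n}|\nabla f_n|^2\to0 .
\end{equation}
Here $w=2i\partial_z\phi$ is holomorphic, $|w|\le C/\dist(\cdot,Z)$, and $\partial_\nu\phi=0$ on $\partial\Omega$. The residue of $w$ at $q\in Z\cap\Omega$ is the total degree $D_q$ of the cores converging to $q$. If $\Omega=\C$, then $w=\sum_qD_q/(z-q)$.
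\end{lemma}

\begin{proof}
By Lemma \ref{decay} and Step 2 of its proof, $y_n=\ell_n^{\kappa_n}(1-f_n)$ is locally bounded and $\nabla\phi_n$ is locally precompact. Since $f_n\to1$, the limit phase is harmonic. Its gradient is the limit of the currents, so it has zero flux through closed curves and through arcs with both ends on $\partial\Omega$. This gives the assertions about $w$.

Fix a point $z_0$. The function $y_n-\ell_n^{\kappa_n/2}|z-z_0|^2$ has a local maximum at a point at distance $o(1)$ from $z_0$. There $y_n\ge y_n(z_0)$ and $\ell_n^{-\kappa_n}\Delta y_n\le o(1)$. The rescaled coefficients $K$ and the fields $\nabla\phi_n$ are equicontinuous, so \eqref{yeq} gives
\[
K\ell_n^2\sigma_n^{p_n-1}\le|\nabla\phi_n|^2+o(1)\qquad\text{at }z_0,
\]
locally uniformly in $z_0$. Minimizing $y_n+\ell_n^{\kappa_n/2}|z-z_0|^2$ gives the opposite inequality. This proves the second limit, and also shows that $\Delta f_n\to0$.

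For the third limit, use the interior estimate
\[
|\nabla f_n|\le C\bigl(s^{-1}\|1-f_n\|_\infty+s\|\Delta f_n\|_\infty\bigr)
\]
on discs of radius $s=T\ell_n^{-\kappa_n/2}$. Let $n\to\infty$ and then $T\to\infty$.
\end{proof}

\begin{lemma}\label{quant}
Let $(u_n)$ be admissible. If $R_n<\infty$, all cores lie at distance at least $cR_n$ from $\partial B_{R_n}$. The degrees $d_j$ of $u_n$ on $\partial B_{2L}(z_{j,n})$ are nonzero, and
\[
\cP(u_n)\to\pi\sum_jd_j^2 .
\]
\end{lemma}

\begin{proof}
Suppose that some core is at distance $o(R_n)$ from a boundary point $x_n$. Choose $\ell_n\to\infty$ with $\ell_n=o(R_n)$ so that each core is at distance either $o(\ell_n)$ or at least $cR_n$ from $x_n$. In Lemma \ref{blow}, $\Omega$ is then a half-plane and $Z=\{0\}\subset\partial\Omega$. Reflection and the bound $|w|\le C/|z|$ show that $\nabla\phi$ is a multiple of $\nabla\log|z|$. Its flux through a half-circle vanishes, so $w=0$.

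Apply \eqref{stress} on $B_{\ell_n}(x_n)\cap B_{R_n}$ with $X=(z^2-x_n^2)/(2x_n)$. This field is tangent to $\partial B_{R_n}$, and $|X|\le2\ell_n$, $\dv X=2+o(1)$. By \eqref{limits}, the potential energy of this region tends to zero. This is impossible, since it contains a core.

The degrees $d_j$ are bounded, so we may assume that they do not depend on $n$. Let $\ell_n\to\infty$ sufficiently slowly. By \eqref{poh} and Lemma \ref{blow}, $\cP(u_n;B_{\ell_n}(z_{j,n}))\to\pi d_j^2$. In particular $d_j\ne0$. The potential energy outside these discs tends to zero by Lemma \ref{decay}.
\end{proof}

Suppose that the origin is the only core, and let $D$ be its degree. Every limit in Lemma \ref{blow} with $x_n=0$ is then $w=D/z$, whether $\Omega$ is a disc or the plane. Hence, uniformly in $\theta$,
\begin{equation}\label{one}
r^2\sigma_n^{p_n-1}\to D^2,\qquad \partial_\theta u_n-iDu_n\to0,\qquad\partial_tu_n\to0\qquad\text{as }n,r\to\infty,\ r\le R_n .
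\end{equation}
Taking a constant sequence, we see that every entire vortex of degree $D\ne0$ satisfies \eqref{one} and has $\cP=\pi D^2$. For this quantization, see also \cite{BMR,DHLP}.

\section{The potential energy of widely separated vortices}\label{s4}

We now compute the next term in Lemma \ref{quant}. Because $\kappa<2$, the far field dominates the effect of the shape of the cores. We therefore do not need to know that the cores are radial.

\begin{proposition}\label{expand}
Let $(u_n)$ be admissible, with $p_n=p>2$ and $N\ge1$. Suppose that $\ell_n\to\infty$, $\ell_n/R_n\to0$ and $z_{j,n}/\ell_n\to q_j$, where $q_0,\dots,q_N$ are distinct. Then the configuration $(q_j,d_j)$ is balanced, and
\[
\cP(u_n)=\pi\sum_jd_j^2+\frac1p\bigl(A_\kappa+o(1)\bigr)\ell_n^{-\kappa}.
\]
\end{proposition}

\begin{proof}
Write $\ell=\ell_n$ and $\tau=\ell^{-\kappa}$. Since $0<\kappa<2$, we can fix $\mu$ with
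\begin{equation}\label{mu}
\max\{1,\kappa\}<\mu<1+\kappa/2<2 .
\end{equation}
Fix $j$ and $r_0<\frac12\min_{i\ne i'}|q_i-q_{i'}|$. On the annulus $2L/\ell\le|z|\le r_0$, write $u_n(z_{j,n}+\ell z)=fe^{i\phi}$ with $z=e^{t+i\theta}$. Set
\[
V_n=2iz\,\partial_z\phi=\phi_\theta+i\phi_t .
\]
By Lemma \ref{decay}, $|V_n|\le C$ and $\sigma\le C\tau e^{-\kappa t}$. On every circle, the mean of $\re V_n$ is $d_j$ and the mean of $f^2\phi_t$ is zero. We denote by $[\,\cdot\,]_r$ the average over $r<|z|<er$ with respect to $dt\,d\theta$.

\smallskip\noindent\textbf{Step 1.} We decompose $V_n$. In the variables $(t,\theta)$, the first equation of \eqref{polar} reads $\Delta\phi=\dv Y$ with $Y=\sigma\nabla\phi$. Extend $Y$ by zero to $\R\times S^1$. Since $\mu>\kappa$, we have $\|e^{\mu t}Y\|_2\le C\tau$. Since $\mu$ is not an integer,
\[
|(i\xi-\mu)^2-m^2|\ge c\,(1+\xi^2+m^2)\qquad(\xi\in\R,\ m\in\mathbb Z).
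\]
The Fourier transform therefore gives a real solution of $\Delta\chi=\dv Y$ with $\|e^{\mu t}\nabla\chi\|_2\le C\tau$. The function $\phi-d_j\theta-\chi$ is harmonic in the annulus. With $\mathcal R_n=\chi_\theta+i\chi_t$, we obtain
\begin{equation}\label{dec}
V_n=d_j+H_n+\mathcal R_n,\qquad H_n=\sum_{m\in\mathbb Z}c_mz^m,\qquad [\,|\mathcal R_n|^2]_r^{1/2}\le C\tau r^{-\mu}.
\end{equation}
Apply Parseval's identity on the outermost and innermost unit intervals in $t$. Since $\tau\ell^\mu\ge1$, this gives
\[
|c_m|\le C(e/r_0)^m,\qquad |c_{-m}|\le C\tau\ell^\mu(2eL/\ell)^m\qquad(m\ge1).
\]
Averaging \eqref{dec} on the outermost interval gives $c_0=O(\tau)$, because $\phi_t$ and $\sigma\phi_t$ have the same mean. By \eqref{mu},
\begin{equation}\label{coef}
|c_{-1}|^2\le C\tau\ell^{2\mu-2-\kappa}=o(\tau),\qquad \sum_{m\ge2}|c_{-m}|s^{-m}=o(\tau)\quad\text{for each fixed }s>0 .
\end{equation}

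\noindent\textbf{Step 2.} We use the balance of forces. Fix a small $r$. Apply \eqref{stress} with $X=1$ and $X=i$ on the discs $|z|<s$, $r<s<er$. By \eqref{limits}, this gives $[z^{-1}V_n^2]_r=O(\tau)$. Inserting \eqref{dec}, we find
\[
2d_jc_1+2c_{-1}c_2=O(\tau).
\]
Since $d_j\ne0$, it follows that $c_1=o(\tau^{1/2})$. Hence $|H_n|\le Cr^2+o(1)$ for $r<|z|<er$, with $C$ independent of $r$.

By Lemma \ref{blow}, $V_n\to zw(q_j+z)$, with $w$ as in \eqref{corr}. Thus
\begin{equation}\label{Vlim}
zw(q_j+z)=d_j+O(|z|^2),
\end{equation}
which is \eqref{bal}. Moreover, \eqref{coef} gives
\[
[H_n^2]_r=c_0^2+2\sum_{m\ge1}c_mc_{-m}=o(\tau).
\]
As $\re V_n$ has mean exactly $d_j$, we conclude that
\begin{equation}\label{key}
\bigl|[\re V_n^2]_r-d_j^2\bigr|=\bigl|\re[(H_n+\mathcal R_n)^2]_r\bigr|\le C\tau r^{2-\mu}+o(\tau).
\end{equation}
Here and below, $o(\tau)$ refers to $n\to\infty$ with $r$ fixed.

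\smallskip\noindent\textbf{Step 3.} For $r\le s\le er$, formulas \eqref{poh}, \eqref{limits} and \eqref{Vlim} give
\begin{align*}
\cP\bigl(u_n;B_{s\ell}(z_{j,n})\bigr)
&=\int_0^{2\pi}\Bigl(\tfrac12(1-\sigma)\re V_n^2+s^2\ell^2W\Bigr)d\theta+o(\tau)\\
&=\tfrac12\int_0^{2\pi}\re V_n^2\,d\theta-\pi\tau\frac{p-1}{p}|d_j|^{2+\kappa}s^{-\kappa}+O(\tau s^{2-\kappa})+o(\tau).
\end{align*}
Since $2\pi/\kappa=\pi(p-1)$, the second term equals $-\frac\tau p\int_{|z-q_j|>s}|w_j|^{2+\kappa}$. By Lemma \ref{decay}, Lemma \ref{blow} and dominated convergence, the potential energy outside all these discs is
\[
\frac\tau p\int_{\C\setminus\bigcup_jB_s(q_j)}|w|^{2+\kappa}+o(\tau).
\]
Add these contributions, average in $\log s$, and use \eqref{key}. Letting first $n\to\infty$ and then $r\to0$ proves the proposition.
\end{proof}

\section{Stability of the radial vortex in the symmetric class}\label{s5}

\begin{lemma}\label{profile}
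Let $f(r)e^{im\theta}$, $m\ge1$, be an entire vortex with $f$ real and $f(\infty)=1$. Then $f>0$ and $0<f_t<mf$ for $r>0$.
\end{lemma}

\begin{proof}
The equation is $f_{tt}=(m^2-h)f$, where $h=r^2\sigma^{p-1}$. Suppose that $|f|$ is not nondecreasing. Then there are $t_0<t_1$ such that $f_t(t_0)=0$ and $|f|\le|f(t_0)|=|f(t_1)|$ on $[t_0,t_1]$, with $|f|$ not constant there. Put
\[
\mathcal H=f_t^2-m^2\bigl(f^2-f(t_0)^2\bigr)-2r^2\bigl(W-W|_{t_0}\bigr).
\]
Then $\mathcal H_t=-4r^2(W-W|_{t_0})$ is nonpositive and not identically zero on $[t_0,t_1]$. But $\mathcal H(t_0)=0\le\mathcal H(t_1)$, a contradiction. So $f_t\ge0$, and $f>0$ by uniqueness for the ODE.

At a zero of $f_t$ we would have $f_{tt}=0$ and $f_{ttt}=-2hf<0$, which is impossible. Finally, $\bigl(r^m(mf-f_t)\bigr)_t=r^mhf>0$ gives $f_t<mf$.
\end{proof}

From now on $d\ge2$ and $k=2d-1$. In the variables $(t,\theta)$, the second variation of the energy at a solution $u$ is
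\[
\cQ_u(\eta)=\int\bigl(|\eta_t|^2+|\eta_\theta|^2-h|\eta|^2+2M\langle u,\eta\rangle^2\bigr)dt\,d\theta,\qquad h=r^2\sigma^{p-1},\quad M=\frac{(p-1)h}{\sigma}.
\]
We consider perturbations of the form
\begin{equation}\label{modes}
\eta=e^{id\theta}\sum_{m=k,2k,\dots}\Bigl(a_m(t)e^{im\theta}+\overline{b_m(t)}\,e^{-im\theta}\Bigr),
\end{equation}
with complex coefficients.

\begin{lemma}\label{coercive}
Let $(u_n)$ be admissible, satisfy \eqref{sym}, and have the origin as its only core. Suppose that $u_n\to U=f(r)e^{id\theta}$ locally uniformly, with $f(\infty)=1$. Then there is $c>0$ such that, for large $n$,
\begin{equation}\label{coer}
\cQ_{u_n}(\eta)\ge c\int|\eta|^2dt\,d\theta
\end{equation}
for all $\eta\in H^1(B_{R_n})$ of the form \eqref{modes} with bounded support. Moreover, $u_n=f_n(r)e^{id\theta}$ for large $n$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We first treat $U$, by the comparison with the translation mode used for $p=2$ in \cite[Section 3]{DLMWY}. We have $\cQ_U(\eta)=2\pi\sum_m\cQ_m(a_m,b_m)$, where
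\[
\cQ_m(a,b)=\int_\R\Bigl(|a_t|^2+|b_t|^2+\bigl((m+d)^2-h\bigr)|a|^2+\bigl((m-d)^2-h\bigr)|b|^2+Mf^2|a+b|^2\Bigr)dt .
\]
By Lemma \ref{profile}, the functions $\alpha_\pm=(d\,f\pm f_t)/r$ are positive. The Jacobi field $\partial_xU$ shows that $(-\alpha_-,\alpha_+)$ solves the Euler--Lagrange system of $\cQ_1$. Integration by parts gives, for compactly supported pairs,
\[
\cQ_1(a,b)=\int_\R\Bigl(\alpha_-^2\Bigl|\Bigl(\frac a{\alpha_-}\Bigr)_t\Bigr|^2+\alpha_+^2\Bigl|\Bigl(\frac b{\alpha_+}\Bigr)_t\Bigr|^2+Mf^2\alpha_-\alpha_+\Bigl|\frac a{\alpha_-}+\frac b{\alpha_+}\Bigr|^2\Bigr)dt .
\]
By cutoffs and Fatou's lemma, the inequality ``$\ge$'' holds for all $a,b\in H^1(\R)$. Also
\[
\cQ_m(a,b)=\cQ_1(a,b)+(m-1)\int_\R\bigl((m+2d+1)|a|^2+(m-2d+1)|b|^2\bigr)dt .
\]
So if $m\ge k$ and $\cQ_m(a,b)\le0$, then $a=0$, and consequently $b=0$. Thus $\cQ_U(\eta)>0$ for every nonzero $\eta\in H^1(\R\times S^1)$ of the form \eqref{modes}.

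\smallskip\noindent\textbf{Step 2.} We claim that there is $T$ such that, for large $n$ and $|t|\ge T$,
\begin{equation}\label{circle}
\int_0^{2\pi}\bigl(|\eta_\theta|^2-h_n|\eta|^2+2M_n\langle u_n,\eta\rangle^2\bigr)d\theta\ge\frac12\int_0^{2\pi}|\eta|^2d\theta .
\end{equation}
For $t\le-T$ this holds because $h_n\le e^{2t}$ and all frequencies of $\eta$ are nonzero.

For $t\ge T$ we use \eqref{one}. On each circle, $h_n$ is close to $d^2$, $u_n$ is close to $e^{id\theta}$ times a constant phase, and $M_n\ge4d^2$. The phase can be absorbed into $\eta$. Replace $M_n$ by $4d^2$. Up to a small multiple of $\int|\eta|^2d\theta$, the left side of \eqref{circle} becomes $2\pi$ times the sum over $m$ of
\[
m^2(|a|^2+|b|^2)+2md\,\langle a-b,a+b\rangle+4d^2|a+b|^2\ge\frac{m^2}2(|a|^2+|b|^2),
\]
where $a=a_m$ and $b=b_m$. Since $m\ge3$, the claim follows.

\smallskip\noindent\textbf{Step 3.} If \eqref{coer} fails, there are $\eta_n$ with $\int|\eta_n|^2dt\,d\theta=1$ and $\cQ_{u_n}(\eta_n)\le o(1)$. As $h_n\le C$, they are bounded in $H^1$. They converge weakly on compact sets to some $\eta\in H^1(\R\times S^1)$. By \eqref{circle},
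\[
\frac12\int_{|t|>T}|\eta_n|^2\le C\int_{|t|<T}|\eta_n|^2+o(1),
\]
so $\eta\ne0$. Again by \eqref{circle}, for each $T'\ge T$ the part of $\cQ_{u_n}(\eta_n)$ over $|t|<T'$ is at most $o(1)$. Letting $n\to\infty$ and then $T'\to\infty$ gives $\cQ_U(\eta)\le0$. This contradicts Step 1.

Finally, $\eta=\partial_\theta u_n-idu_n$ is a bounded solution of the linearized equation, and it has the form \eqref{modes}. If $R_n<\infty$, it satisfies the Neumann condition, so $\cQ_{u_n}(\eta)=0$. If $R_n=\infty$, take cutoffs $\chi(t)\uparrow1$ that vanish for large $t$ and satisfy $\int\chi_t^2\,dt\to0$. Then $\cQ_{u_n}(\chi\eta)=\int\chi_t^2|\eta|^2\to0$. In both cases \eqref{coer} gives $\eta=0$.
\end{proof}

\section{Construction of the symmetry-breaking solutions}\label{s6}

Fix $p>2$. Let $\mathcal X_R$ be the real Hilbert space of maps in $H^1(B_R;\C)$ that satisfy \eqref{sym}, and put
\[
E_R(u)=\int_{B_R}\Bigl(\tfrac12|\nabla u|^2+W\Bigr).
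\]
Elements of $\mathcal X_R$ have mean zero, and $W$ is a compactly supported $C^2$ function of $u$. Hence $E_R$ is of class $C^2$ and satisfies the Palais--Smale condition.

By symmetric criticality, critical points solve $\Delta u+\sigma_+^{p-1}u=0$ with the Neumann condition. They vanish at the origin by \eqref{sym}. Testing the equation for $|u|^2$ with $(|u|^2-1)_+$ gives $|u|\le1$. The strong maximum principle and Hopf's lemma then give $|u|<1$. So critical points are vortex solutions on $B_R$.

\begin{lemma}\label{radial}
For large $R$, there is exactly one critical point $v_R=F_R(r)e^{id\theta}$ with $F_R>0$ on $(0,R]$. It is a non-degenerate local minimizer of $E_R$ in $\mathcal X_R$, and $E_R(v_R)=\pi d^2\log R+O(1)$.
\end{lemma}

\begin{proof}
Let $v_R$ minimize $E_R$ among the maps $F(r)e^{id\theta}$. We may take $F_R\ge0$. The competitor $F=\min\{r,1\}$ gives $E_R(v_R)\le\pi d^2\log R+C$. By Young's inequality,
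\[
\frac{d^2F^2}{2r^2}+\frac W2\ge\frac{d^2}{2r^2}-Cr^{-2-\kappa}.
\]
Integrating over $1<r<R$ gives the energy estimate and $\cP(v_R)\le C$. In particular $F_R\not\equiv0$ for large $R$, so $F_R>0$.

Let $F$ be any positive solution of the radial problem. The form
\[
\mathcal L(G)=\int_{B_R}\Bigl(G_r^2+\frac{d^2}{r^2}G^2-(1-F^2)^{p-1}G^2\Bigr)
\]
on radial functions is nonnegative, because $F$ is a positive zero mode. Furthermore,
\[
E_R(Ge^{id\theta})-E_R(Fe^{id\theta})=\tfrac12\mathcal L(G)+\int_{B_R}\Bigl(W(G)-W(F)+\tfrac12(1-F^2)^{p-1}(G^2-F^2)\Bigr).
\]
By convexity of $W$ in $|u|^2$, the last integrand is positive unless $G^2=F^2$. This proves uniqueness. Since $\mathcal L\ge0$ and $M>0$, the form $\cQ_{v_R}$ is also positive on nonzero maps $G(r)e^{id\theta}$ with $G$ real.

If $R_n\to\infty$, the sequence $(v_{R_n})$ is admissible. Its sets $S_n$ are rotation invariant, so the origin is its only core. By Lemma \ref{coercive}, $\cQ_{v_R}$ is positive on the modes \eqref{modes} for large $R$. These modes decouple from the radial ones, so $\cQ_{v_R}$ is positive on $\mathcal X_R\setminus\{0\}$. It is a compact perturbation of the Dirichlet integral, hence coercive.
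\end{proof}

\begin{lemma}\label{pass}
There are $R_n\to\infty$ and critical points $u_n\in\mathcal X_{R_n}$ such that
\[
E_{R_n}(u_n)>E_{R_n}(v_{R_n}),\qquad \cP(u_n)\le\pi d^2+o(1).
\]
\end{lemma}

\begin{proof}
Rescale to the unit disc. The energy becomes $I_R(u)=\frac12\int|\nabla u|^2+R^2\int W$ on $\mathcal X_1$. The rescaled radial solution $\hat v_R$ depends continuously on $R$, by compactness and uniqueness.

\smallskip\noindent\textbf{Step 1.} For $0\le s\le2$, let $Z_s=\{0\}\cup\{z:z^k=s^k\}$ and
\[
\Phi_s=z^{1-d}(z^k-s^k),\qquad \gamma_{R,s}=\min\{1,R\dist(z,Z_s)\}\frac{\Phi_s}{|\Phi_s|}.
\]
These maps satisfy \eqref{sym}. Their gradients are bounded by $CR$ and converge almost everywhere along convergent sequences of parameters. So $\gamma_{R,s}\in\mathcal X_1$ depends continuously on $(R,s)$. We have
\[
I_R(\gamma_{R,s})\le C+\frac12\int_{B_1\cap\{\dist(z,Z_s)>1/R\}}|\Phi_s'/\Phi_s|^2 .
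\]
Put $s'=\max\{s,1/R\}$. For $|z|\ge2s'$ we have $|\Phi_s'/\Phi_s|\le d/|z|+Cs'/|z|^2$, so this region contributes at most $\pi d^2\log(2/s')+C$. By scaling, the region $|z|\le2s'$ contributes at most $\pi\bigl((d-1)^2+k\bigr)\log(s'R)+C$. By \eqref{arith},
\[
I_R(\gamma_{R,s})\le\pi d^2\log R+C\qquad(0\le s\le2).
\]
At $s=2$ only the central vortex remains, so $I_R(\gamma_{R,2})\le\pi(d-1)^2\log R+C<I_R(\hat v_R)$.

Join $\hat v_R$ to $\gamma_{R,0}$ by interpolating the squared moduli linearly. The energy is convex along this path. Let $c(R)$ be the mountain pass value of $I_R$ between $\hat v_R$ and $\gamma_{R,2}$. For large $R$, Lemma \ref{radial} and the above give
\begin{equation}\label{level}
I_R(\hat v_R)<c(R)\le\pi d^2\log R+C .
\end{equation}

\noindent\textbf{Step 2.} We use Struwe's monotonicity trick \cite{St}. With the endpoints frozen at their values for $R$, the mountain pass value of $I_{R'}$ is nondecreasing and locally Lipschitz in $R'$, since $0\le W\le1$. For $R'$ near $R$, the segments joining the old endpoints to the new ones lie strictly below this value. So the frozen value equals $c(R')$. Hence $c$ is nondecreasing and locally Lipschitz. By \eqref{level}, there are points of differentiability $R_n\to\infty$ with $R_nc'(R_n)\le\pi d^2+o(1)$.

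Fix such a point $R$. For small $\varepsilon>0$, choose a path with the frozen endpoints on which $I_{R+\varepsilon}\le c(R+\varepsilon)+\varepsilon^2$. Let $\Sigma_\varepsilon$ be the set of points of this path where $I_R\ge c(R)$. Subtracting the two inequalities, we find on $\Sigma_\varepsilon$
\[
2R^2\int W\le Rc'(R)+o(1),\qquad I_R\le c(R)+O(\varepsilon)\qquad(\varepsilon\to0).
\]
Within distance $O(\sqrt\varepsilon)$ of $\Sigma_\varepsilon$ there is a point where $|I_R-c(R)|=O(\varepsilon)$ and $\|I_R'\|=O(\sqrt\varepsilon)$. Indeed, otherwise the quantitative deformation lemma \cite[Lemma 2.3]{Wi} would push $\Sigma_\varepsilon$ below the level $c(R)$, without increasing $I_R$ and without moving the endpoints. That contradicts the definition of $c(R)$.

The Palais--Smale condition now gives a critical point at level $c(R)$ with $2R^2\int W\le Rc'(R)$. Scaling back to $B_R$ proves the lemma.
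\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The sequence of Lemma \ref{pass} is admissible. By Lemma \ref{quant}, $\sum_jd_j^2\le d^2$ and all $d_j$ are nonzero. By \eqref{sym}, $d_0\equiv d\pmod k$, so $d_0=d$ or $d_0=1-d$. The other cores may be chosen in orbits of $k$ points under the rotation, with equal degrees along each orbit. In view of \eqref{arith}, there are only three possibilities:
\begin{enumerate}
\item[(a)] the origin is the only core, and $d_0=d$;
\item[(b)] the origin is the only core, and $d_0=1-d$;
\item[(c)] $d_0=1-d$, and the other cores form one regular $k$-gon of radius $\ell_n\to\infty$, with a common degree $\pm1$.
\end{enumerate}

\noindent\textbf{Step 1.} In case (b), \eqref{one} gives $E_{R_n}(u_n)=\bigl(\pi(d-1)^2+o(1)\bigr)\log R_n$. This contradicts $E_{R_n}(u_n)>E_{R_n}(v_{R_n})$.

\smallskip\noindent\textbf{Step 2.} Suppose that (c) holds. Then $\cP(u_n)\to\pi d^2$. By Lemmas \ref{decay} and \ref{quant}, $\sigma_n\le CR_n^{-\kappa}$ on $\partial B_{R_n}$. The degree $D$ on this circle is $d$ or $2-3d$. By \eqref{poh} and the Neumann condition,
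\begin{equation}\label{lower}
\cP(u_n)\ge\frac{1-CR_n^{-\kappa}}2\int_0^{2\pi}(\partial_\theta\phi_n)^2\big|_{r=R_n}d\theta\ge\pi D^2(1-CR_n^{-\kappa}).
\end{equation}
Hence $D=d$, the outer cores have degree $+1$, and $\partial_\theta\phi_n(R_n,\cdot)\to d$ in $L^2(S^1)$.

Apply Lemma \ref{blow} with center $0$ and scale $R_n$. On the unit circle the limit satisfies $zw=\phi_\theta+i\phi_t=d$. So $w\equiv d/z$. Since $w$ has no other pole, $\ell_n/R_n\to0$.

Proposition \ref{expand} and Theorem \ref{sign} now give $\cP(u_n)\le\pi d^2-c\,\ell_n^{-\kappa}$ with $c>0$. This contradicts \eqref{lower}, because $R_n^{-\kappa}=o(\ell_n^{-\kappa})$.

\smallskip\noindent\textbf{Step 3.} So (a) holds. By Lemma \ref{decay} and the strong maximum principle, $u_n$ converges locally to an entire vortex $U$ of degree $d$ satisfying \eqref{sym}. As noted after \eqref{one}, $\cP(U)=\pi d^2$. Since $|U|<1$, $U$ is real analytic.

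Suppose that $U=f(r)e^{id\theta}$. Then $f$ is real by \eqref{sym}. After changing the sign of $u_n$ if necessary, $f(\infty)=1$. By Lemma \ref{coercive}, $u_n=f_n(r)e^{id\theta}$ for large $n$. Lemma \ref{profile}, local convergence and the inclusion $S_n\subset B_L$ give $f_n>0$ on $[1,R_n]$. Since $h_n<d^2$ on $(0,1]$, the maximum principle gives $f_n>0$ there too. By Lemma \ref{radial}, $u_n=v_{R_n}$, which contradicts Lemma \ref{pass}. Therefore
\begin{equation}\label{nonrad}
\partial_\theta U-idU\not\equiv0 .
\end{equation}

\noindent\textbf{Step 4.} Suppose finally that $|U|$ is radial about some point. Two different centers would make $|U|$ invariant under a translation, which is impossible. So \eqref{sym} forces the center to be the origin.

Let $r_*\ge0$ be the largest zero of $F(r)=|U|$. For $r>r_*$ write $U=Fe^{i(d\theta+\psi)}$. Then $\dv(F^2\nabla\psi)=0$. The first nonzero coefficient in the expansion of $U(r,\theta)$ in powers of $r-r_*$ has modulus independent of $\theta$. Hence $\psi$ is smooth in $(r,\theta)$ up to $r=r_*$.

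For $m\ne0$, the Fourier coefficient $\psi_m$ solves $(F^2\partial_t\psi_m)_t=m^2F^2\psi_m$. By \eqref{one}, $\psi_m$ and $\partial_t\psi_m$ tend to zero at infinity. Multiply by $\overline{\psi_m}$ and integrate, using $F(r_*)=0$. This gives $\psi_m=0$. So $\partial_\theta U=idU$ for $r>r_*$, and everywhere by analyticity. This contradicts \eqref{nonrad}.
\end{proof}

\section{Exponents close to the classical one}\label{s7}

The next lemma is Mironescu's division argument \cite{Mi}. The additional point is to check that it tolerates a small change of the exponent.

\begin{lemma}\label{divide}
For each $m\ge1$ there is $p^*_m>2$ with the following property. If $2\le p<p_m^*$ and $u$ is an entire vortex of degree $\pm m$ with $u=O(|z|^m)$ at the origin, then $u$ is standard.
\end{lemma}

\begin{proof}
Let $2\le p\le3$ and $a=p-1$. Radial minimizers on $B_R$, as in the first paragraph of the proof of Lemma \ref{radial}, converge along a subsequence to a standard vortex $f(r)e^{im\theta}$. Put
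\[
\sigma_0=1-f^2,\qquad h=r^2\sigma_0^a,\qquad \beta=f_t/f\in(0,m),\qquad y=-(\log\sigma_0)_t=2\beta f^2/\sigma_0 .
\]
These functions satisfy
\[
\beta_t=m^2-h-\beta^2,\qquad h_t=(2-ay)h,\qquad (\log y)_t=\beta_t/\beta+2\beta+y .
\]

\noindent\textbf{Step 1.} We show that $y\le C(m)$, independently of $p$. By Lemma \ref{decay}, $h\le C(m)$. We have $y\to0$ as $t\to-\infty$. Also $\liminf_{t\to\infty}y\le2$, because $h\to m^2$. So it suffices to bound $y$ at a local maximum where $y>3$. At such a point, the relations $(\log y)_t=0$ and $(\log y)_{tt}\le0$ read
\[
h=m^2+\beta(\beta+y),\qquad (ay-2)h\le\beta(y+2\beta)^2 .
\]
Since $a\ge1$, they imply
\[
(y-2)m^2\le(3\beta+2)\beta y+4\beta^3+2\beta^2 .
\]
The right side is bounded, because $\beta<m$ and $\beta y\le h$.

\smallskip\noindent\textbf{Step 2.} Put $v=u/f$ and
\[
x=\frac{1-f^2|v|^2}{\sigma_0}>0,\qquad b(x)=x^p-px+p-1\ge0,\qquad B(t,v)=\frac{h\sigma_0}{2pf^2}\,b(x).
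\]
The equation for $u$ becomes $v_{tt}+2\beta v_t+v_{\theta\theta}+m^2v=\nabla_vB$. Hence
\[
H(t)=\int_0^{2\pi}\Bigl(\tfrac12|v_t|^2-\tfrac12|v_\theta|^2+\tfrac{m^2}2|v|^2-B\Bigr)d\theta
\]
satisfies $H'=-\int_0^{2\pi}\bigl(2\beta|v_t|^2+\partial_tB\bigr)d\theta$. At fixed $v$ we have $x_t=(2\beta+y)(x-1)$. With $\tilde b=(x-1)b'-b$, this gives
\[
\partial_tB=\frac{h\sigma_0}{2pf^2}\Bigl((2-ay)b+(2\beta+y)\tilde b\Bigr).
\]
By Young's inequality, $a\tilde b-b=px\bigl((a-1)x^a-ax^{a-1}+1\bigr)\ge0$. Therefore
\[
\partial_tB\ge\bigl(2-(a-a^{-1})y\bigr)B .
\]
By Step 1, $\partial_tB\ge B$ when $p$ is close enough to $2$.

By \eqref{one}, $H(+\infty)=0$. At the origin, the Taylor polynomial of $u$ of degree $m$ is homogeneous and harmonic, and $f/r^m$ has a positive limit. So as $t\to-\infty$ we have $v\to c_1e^{im\theta}+c_2e^{-im\theta}$ in $C^1(S^1)$, $v_t\to0$ and $B\to0$. Thus $H(-\infty)=0$.

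It follows that $v_t=0$ and $B=0$. Hence $|v|=1$ and $v_{\theta\theta}+m^2v=0$. So $v$ is a constant phase times $e^{\pm im\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{near}]
(i) Take $p_d=\min\{p_1^*,p_d^*\}$. An entire vortex of degree $\pm1$ has a zero, so Lemma \ref{divide} applies after a translation.

Under the rotational symmetry of order $k'$, a monomial $z^\alpha\bar z^{\alpha'}$ can occur in the Taylor series at the origin only if $\alpha-\alpha'\equiv d\pmod{k'}$. If $k'\ge2d$, no monomial of degree less than $d$ occurs, and Lemma \ref{divide} applies. If $k'=k$, the only such monomial is $\bar z^{\,d-1}$. By Lemma \ref{divide}, its coefficient is nonzero when $U$ is not standard. The origin is then an isolated zero of degree $1-d\ne d$. So $U$ has another zero, whose orbit is a regular $k$-gon.

(ii) The sequence $(U_n)$ is admissible, with $R_n=\infty$ and $\cP(U_n)=\pi d^2$. Hence $\sum d_j^2=d^2$ and $\sum d_j=d$. We are therefore in case (a), or in case (c) with outer degrees $+1$, of the proof of Theorem \ref{main}. In case (a) the limit is not standard, since otherwise Lemmas \ref{coercive} and \ref{profile} would make $U_n$ standard.

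In case (c), each $U_n(z_{j,n}+\cdot)$ converges in $C^\infty_{\rm loc}$ to an entire vortex of the classical equation of degree $d_j$. The central limit is $O(|z|^{d-1})$ by symmetry. By Lemma \ref{divide} with $p=2$, all these limits are standard.

The zero of a standard vortex of degree one is non-degenerate. So $U_n$ has exactly one zero near each outer core, and these zeros form a regular $k$-gon by \eqref{sym}. Near the origin, $U_n=c_n\bar z^{\,d-1}+O(|z|^d)$ uniformly in $n$, with $c_n\to c\ne0$. Hence the origin is the only zero of $U_n$ in $B_L$ for large $n$.
\end{proof}

\end{document}
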